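\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\interior}{\operatorname{int}}

\title[Surjunctivity of Smale systems]{Surjunctivity of Smale systems: Branches and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A dynamical system is surjunctive if its injective endomorphisms are onto. Ceccherini-Silberstein, Coornaert and Salo determined the surjunctive subshifts of finite type. They posed the problem of characterizing surjunctivity, and also the Moore and Myhill properties, for all Smale systems (expansive homeomorphisms with shadowing). We show that this problem has no effective solution: each of the three properties is undecidable, already for skew products of toral automorphisms over a fixed subshift of finite type.

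We also locate the difficulty. A Smale system is surjunctive as soon as the unstable set of each of its basic sets has finitely many branches up to iteration. For subshifts of finite type this condition is also necessary. We prove that it holds for every Smale system that is locally connected or is an attractor of a homeomorphism of a manifold.
\end{abstract}

\maketitle

\section{Introduction}

An injective map of a finite set into itself is onto, and many dynamical systems behave in the same way. Let $f$ be a homeomorphism of a compact metric space $X$. An \emph{endomorphism} of $(X,f)$ is a continuous map $\tau \colon X \to X$ that commutes with $f$. Following Gottschalk \cite{Got}, the system is called \emph{surjunctive} if all its injective endomorphisms are surjective. For full shifts the Garden of Eden theorem of Moore \cite{Moo} and Myhill \cite{Myh} says more. Call $x,y \in X$ \emph{homoclinic} if $d(f^n x,f^n y) \to 0$ as $|n| \to \infty$, and call $\tau$ \emph{pre-injective} if it never identifies two different homoclinic points. A system has the \emph{Moore property} if its surjective endomorphisms are pre-injective, and the \emph{Myhill property} if its pre-injective endomorphisms are surjective. The latter evidently implies surjunctivity. Full shifts have both properties, and Gromov \cite{Gro} suggested that this theorem should extend to hyperbolic dynamical systems.

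In this paper we work with the usual topological model of hyperbolicity. A \emph{Smale system} is an expansive homeomorphism of a compact metric space that has the shadowing property. Subshifts of finite type, Anosov diffeomorphisms and locally maximal hyperbolic sets are examples. The present state of knowledge is summarized by the following two results, the first from \cite{CC} and the second from \cite{CCS}.

\begin{oldtheorem} \label{teo:A}
Every non-wandering Smale system is surjunctive and has the Moore property. If it is irreducible, it also has the Myhill property.
\end{oldtheorem}

\begin{oldtheorem} \label{teo:B}
For a subshift of finite type, surjunctivity and the Moore property are equivalent. They hold precisely when the subshift is the disjoint union of a non-wandering subshift of finite type and a countable one of Cantor--Bendixson rank at most $2$.
\end{oldtheorem}

Anosov diffeomorphisms are surjunctive too, by invariance of domain. For general Smale systems with wandering points, the following questions are raised in \cite[Section 9]{CCS}:

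\begin{itemize}
\item[(i)] Which Smale systems are surjunctive? In particular, is each of them the disjoint union of a non-wandering system and a countable subshift of finite type of rank at most $2$?
\item[(ii)] Which Smale systems have the Moore property, or the Myhill property?
\item[(iii)] Is the Moore property still equivalent to surjunctivity?
\end{itemize}

We shall give a sufficient condition for surjunctivity that covers all the cases just mentioned and several new ones. We shall then prove that no algorithmically checkable condition can answer (i) or (ii) in full. The examples involved also give negative answers to the second half of (i) and to (iii).

\subsection*{Main results} The non-wandering set of a Smale system splits into finitely many transitive pieces, its \emph{basic sets} (precise definitions are collected in Section \ref{sec:background}). The \emph{unstable set} $W^u(\Omega)$ of a basic set $\Omega$ consists of the points whose backward orbit approaches $\Omega$. We say that two points of $W^u(\Omega) \setminus \Omega$ lie on the same \emph{branch} if no invariant, relatively open and closed subset of $W^u(\Omega) \setminus \Omega$ contains one and not the other. Thus branches are counted up to iteration: they correspond to the quasicomponents of the orbit space $(W^u(\Omega) \setminus \Omega)/f$. The system \emph{has finitely many branches} if this is true for each of its basic sets.

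\begin{theorem} \label{teo:criterion}
A Smale system with finitely many branches is surjunctive.
\end{theorem}

For subshifts of finite type the converse holds as well (Corollary \ref{cor:sft}), so this is a natural extension of the condition in Theorem \ref{teo:B}. In dimension zero it is very restrictive. In the presence of some connectedness, however, it is automatic:

\begin{theorem} \label{teo:finite}
A Smale system $(X,f)$ has finitely many branches in each of the following cases:
\begin{itemize}
\item[(a)] Its unstable sets are locally connected. This happens, in particular, if $X$ is locally connected.
\item[(b)] It is conjugate to an attractor of a homeomorphism of a manifold or, more generally, of a locally compact, metrizable absolute neighbourhood retract (ANR).
\end{itemize}
\end{theorem}

To discuss systems with infinitely many branches we need a class that is described by finite data. Let $\Sigma$ be a subshift of finite type, with shift map $\sigma$, and attach a matrix $A_s \in \GL_d(\Z)$ to each symbol $s$. Points of the torus $\T^d = \R^d/\Z^d$ are written as row vectors. The associated \emph{toral extension} of $\Sigma$ is
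\begin{equation} \label{eq:skew}
f \colon \Sigma \times \T^d \to \Sigma \times \T^d, \qquad f(x,t) = (\sigma x, \, tA_{x_0}).
\end{equation}

An instance $\PP$ of \emph{Post's correspondence problem} is a list of $m$ pairs $(g_i,h_i)$ of words in two letters. A \emph{solution} is a nonempty sequence of indices with $g_{i_1} \cdots g_{i_n} = h_{i_1} \cdots h_{i_n}$. Post \cite{Post} proved that no algorithm decides whether a solution exists, and Matiyasevich and S\'enizergues \cite{MS} proved that this is still so for $m = 7$. All our instances will have seven pairs.

\begin{theorem} \label{teo:post}
There exist subshifts of finite type $\Sigma_1$ and $\Sigma_2$ and an algorithm that assigns to each instance $\PP$ toral extensions $X_1(\PP)$ of $\Sigma_1$ and $X_2(\PP)$ of $\Sigma_2$, with fibre $\T^{16}$, in such a way that both are Smale systems and the following are equivalent:
\begin{itemize}
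\item[(1)] $\PP$ has no solution.
\item[(2)] $X_1(\PP)$ is surjunctive.
\item[(3)] $X_1(\PP)$ has the Myhill property.
\item[(4)] $X_2(\PP)$ has the Moore property.
\end{itemize}
Moreover, $X_1(\PP)$ has the Moore property for every $\PP$.
\end{theorem}

\begin{corollary} \label{cor:undecidable}
No algorithm decides, given the matrices of a toral extension that is known to be a Smale system, whether it is surjunctive. The same is true of the Moore property and of the Myhill property.
\end{corollary}

\begin{proof}
By Theorem \ref{teo:post}, such an algorithm would decide the correspondence problem with seven pairs.
\end{proof}

\subsection*{Our approach to the problem} An injective endomorphism $\tau$ permutes the finitely many points of each period. Its image therefore contains the non-wandering set, but this argument says nothing about the other points. To reach them we add the unstable sets one at a time, so that at each step we face an attractor--repeller decomposition. The image of $\tau$ is an isolated invariant set, and if it contains both the attractor and the repeller then it meets the set of connecting orbits in a union of branches. When these are finite in number, a second counting argument gives Theorem \ref{teo:criterion}.

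The result closest to Theorem \ref{teo:finite} that we know is due to Hern\'andez-Corbato, Ruiz del Portal and S\'anchez-Gabites \cite{HRS}. They show that the unstable manifold of an isolated invariant continuum in an ANR has finitely many essential quasicomponents. Our proof of part (b) uses their Mayer--Vietoris argument, with the transitivity of a basic set taking the place of connectedness. Part (a) has no cohomological finiteness to rely on, and is proved by sliding continua along stable sets.

With infinitely many branches one may hope to shift them, as in Hilbert's hotel. In a subshift this is done by inserting a fixed word at the moment when an orbit leaves a repelling fixed point. In a toral extension the insertion leaves a trace, because it changes the product of the matrices along the orbit. It lifts to the extension only if the inserted product commutes with the matrix sitting over the fixed point, and we arrange for this to mean that the word solves $\PP$. The main task is to show that there are no unforeseen endomorphisms. Translating the correspondence problem into products of integer matrices is a classical device (see Paterson \cite{Pat}), and the proof that endomorphisms are affine on fibres is the standard rigidity argument for toral automorphisms (compare Walters \cite{Wal}).

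\subsection*{Scope of the results} No smoothness or transitivity is assumed, and in Theorem \ref{teo:finite}.(b) the ambient homeomorphism need not be expansive near the attractor. Corollary \ref{cor:undecidable} settles the characterization problem in the algorithmic sense; it does not exclude characterizations by conditions that are themselves undecidable. Two other matters raised in \cite{CCS} are not treated here: the systems whose surjective endomorphisms are injective, and whether the Myhill property implies the Moore property.

\subsection*{Structure of the paper} Section \ref{sec:applications} derives the consequences of the three theorems for questions (i) to (iii). Section \ref{sec:background} recalls the facts about Smale systems that we use. Theorems \ref{teo:criterion} and \ref{teo:finite} are proved in Section \ref{sec:branches}. Section \ref{sec:toral} describes the endomorphisms of a toral extension, and Section \ref{sec:post} proves Theorem \ref{teo:post}. Two routine verifications are placed in an appendix.

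\section{Applications to the characterization problem} \label{sec:applications}

We begin with the positive results. A homeomorphism and its inverse have the same endomorphisms, so Theorems \ref{teo:criterion} and \ref{teo:finite} may be applied to either. This gives at once:

\begin{corollary}
A Smale system is surjunctive if its stable sets or its unstable sets are locally connected. It is also surjunctive if it is an attractor or a repeller of a homeomorphism of a manifold.
\end{corollary}

Thus the surjunctivity of Anosov diffeomorphisms does not really depend on invariance of domain. A non-wandering system has no branches at all, so Theorem \ref{teo:criterion} also contains the first assertion of Theorem \ref{teo:A}. Its relation with Theorem \ref{teo:B} is as follows.

\begin{corollary} \label{cor:sft}
A subshift of finite type is surjunctive if, and only if, it has finitely many branches.
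\end{corollary}

\begin{proof}
One implication is Theorem \ref{teo:criterion}. For the other, by Theorem \ref{teo:B} it is enough to show that a subshift of finite type $X$ with empty second derived set has finitely many wandering orbits. The first derived set is finite and invariant, so it consists of periodic points. The non-wandering set is isolated, so it has an open neighbourhood $N$ that contains no entire wandering orbit. The set $X \setminus N$ is compact and discrete, hence finite, and it meets every wandering orbit.
\end{proof}

Now we turn to the negative results. The systems $X_1(\PP)$ all live on the same space, have the same basic sets and induce the same dynamics on the space of connected components. Some are surjunctive and some are not, so none of these data can decide the matter. More specifically:

\begin{corollary}
There is a Smale system with both the Moore and the Myhill properties that is not the disjoint union of a non-wandering system and a countable one. There is also a Smale system with the Moore property that is not surjunctive.
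\end{corollary}

\begin{proof}
The subshift $\Sigma_1$ has wandering points (see Subsection \ref{subsec:shifts}), so $X_1(\PP)$ has uncountably many of them. Take $\PP$ without solutions for the first assertion and with a solution for the second.
\end{proof}

\section{Some background on Smale systems} \label{sec:background}

The facts labelled (S1) to (S5) below are standard. We refer to \cite{AH} for Smale systems, which are called topologically Anosov homeomorphisms there, and to \cite{Akin} and \cite{Con} for attractors and their filtrations.

\subsection{The local structure} The homeomorphism $f$ is \emph{expansive}, with constant $c>0$, if the condition $d(f^n x,f^n y) \le c$ for all $n \in \Z$ forces $x = y$. A \emph{$\delta$--pseudo-orbit} is a sequence $(x_n)_{n \in \Z}$ with $d(fx_n,x_{n+1}) \le \delta$ for all $n$. The \emph{shadowing property} says that for every $\varepsilon > 0$ there is $\delta > 0$ such that each $\delta$--pseudo-orbit satisfies $d(x_n,f^n x) \le \varepsilon$ for some $x$ and all $n$. Both properties are invariant under conjugacy. The \emph{local stable and unstable sets} are the compact sets
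\begin{align*}
W^s_{\varepsilon}(x) &= \{y : d(f^n x,f^n y) \le \varepsilon \text{ for all } n \ge 0\}, \\
W^u_{\varepsilon}(x) &= \{y : d(f^n x,f^n y) \le \varepsilon \text{ for all } n \le 0\}.
\end{align*}
In a Smale system the following hold.

\begin{itemize}
\item[(S1)] For each $n \ge 1$ the map $f^n$ has finitely many fixed points.
\item[(S2)] $d(f^n x,f^n y) \to 0$ as $n \to +\infty$, uniformly in $x \in X$ and $y \in W^s_c(x)$.
\item[(S3)] For $x$ and $y$ close enough, $W^s_{c/2}(x) \cap W^u_{c/2}(y)$ is a single point $[x,y]$, which depends continuously on $(x,y)$. For each $\varepsilon > 0$ there is $\delta(\varepsilon) > 0$ such that $[x,y]$ is defined and belongs to $W^s_{\varepsilon}(x) \cap W^u_{\varepsilon}(y)$ whenever $d(x,y) \le \delta(\varepsilon)$.
\end{itemize}

Denote by $C_{\varepsilon}(x)$ the connected component of $x$ in $W^u_{\varepsilon}(x)$. We say that \emph{the unstable sets are locally connected} if for every $x$ and every $\varepsilon > 0$ there is $\eta > 0$ such that $W^u_{\eta}(x) \subseteq C_{\varepsilon}(x)$. The next lemma is proved in the appendix.

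\begin{lemma} \label{lem:lc}
If $X$ is locally connected, then so are the unstable sets. If the unstable sets are locally connected, then for every $\varepsilon > 0$ there is $\eta(\varepsilon) \in (0,\varepsilon]$ such that $W^u_{\eta(\varepsilon)}(x) \subseteq C_{\varepsilon}(x)$ for all $x \in X$.
\end{lemma}

\subsection{The spectral decomposition} A compact invariant set $Y$ is \emph{isolated} if there is $r>0$ such that every orbit that stays within distance $r$ of $Y$ lies in $Y$. An \emph{attractor} is a set of the form $A = \bigcap_{n \ge 0} f^n(N)$, where $N$ is compact and $f(N) \subseteq \interior N$. Attractors are Lyapunov stable, and an attractor of $f|_A$ is again an attractor of $f$. We write $\alpha(x)$ and $\omega(x)$ for the limit sets of a point.

\begin{itemize}
\item[(S4)] The non-wandering set is the closure of the set of periodic points. It is the disjoint union of finitely many isolated invariant sets, the basic sets, and each of these is the $\omega$--limit set of one of its points. Every $\alpha$-- or $\omega$--limit set lies in a single basic set.
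\item[(S5)] The basic sets can be numbered $\Omega_1,\ldots,\Omega_k$ so that
\[ Z_j := W^u(\Omega_1) \cup \ldots \cup W^u(\Omega_j) \]
is an attractor for each $j$ and $\Omega_j$ is an attractor of $f^{-1}|_{Z_j}$. Every orbit in
\[ W_j := W^u(\Omega_j) \setminus \Omega_j = Z_j \setminus (Z_{j-1} \cup \Omega_j) \]
approaches $Z_{j-1}$ in the future and $\Omega_j$ in the past. Here $Z_0 = \emptyset$, $W_1 = \emptyset$ and $Z_k = X$.
\end{itemize}

Let $\mathcal{B}_j$ be the Boolean algebra of invariant subsets of $W_j$ that are open and closed in $W_j$. Its members are unions of branches and they separate different branches. Hence the system has finitely many branches exactly when every $\mathcal{B}_j$ is finite.

\begin{lemma} \label{lem:permute}
An endomorphism $\tau$ of a Smale system that is injective or surjective permutes the basic sets, mapping each of them onto a basic set.
\end{lemma}

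\begin{proof}
Since $\tau(\omega(x)) = \omega(\tau x)$, each basic set is mapped into a single basic set. So it suffices to see that $\tau$ maps the non-wandering set onto itself. If $\tau$ is injective, it permutes the fixed points of each $f^n$ by (S1), and we use the density of periodic points. If $\tau$ is surjective, write a given basic set as $\omega(y)$ and choose $x$ with $\tau x = y$. Then $\omega(y)$ is the image of $\omega(x)$, which consists of non-wandering points.
\end{proof}

\subsection{An example} Let $X$ consist of the non-decreasing sequences in $\{0,1,2\}^{\Z}$. Its basic sets are the three constant sequences. For each $n \ge 0$ the orbit of $0^{\infty}1^n2^{\infty}$ is a branch of the unstable set of $0^{\infty}$. Replacing the last $0$ of a sequence, when there is one, by a $1$ defines an injective endomorphism. It moves the $n$th branch to the $(n+1)$st, and so it misses $0^{\infty}2^{\infty}$. The examples of Section \ref{sec:post} are elaborations of this one.

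\section{The branches of the unstable sets} \label{sec:branches}

In this section $(X,f)$ is a Smale system and we keep the notation of (S5).

\subsection{Proof of Theorem \ref{teo:criterion}} We need two lemmas.

\begin{lemma} \label{lem:isolated}
The image $Y$ of an injective endomorphism is an isolated invariant set.
\end{lemma}

\begin{proof}
The system $(Y,f|_Y)$ is conjugate to $(X,f)$, so it has the shadowing property. Let $\delta$ correspond to $c/2$ for this system. Choose $0 < r \le c/2$ such that $d(x,y) \le r$ implies $d(fx,fy) + r \le \delta$. Suppose that the orbit of $x$ stays within $r$ of $Y$, and pick $y_n \in Y$ with $d(f^n x,y_n) \le r$. Then $(y_n)$ is a $\delta$--pseudo-orbit in $Y$, so some $y \in Y$ satisfies $d(y_n,f^n y) \le c/2$ for all $n$. By expansiveness $x = y$.
\end{proof}

\begin{lemma} \label{lem:clopen}
If $Y$ is an isolated invariant set that contains $Z_{j-1} \cup \Omega_j$, then $Y \cap W_j \in \mathcal{B}_j$.
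\end{lemma}

\begin{proof}
The set $Y \cap W_j$ is invariant and closed in $W_j$, and we have to show that it is open there. Let $r$ be as in the definition of an isolated set. By Lyapunov stability there are open neighbourhoods $N^+$ of $Z_{j-1}$ and $N^-$ of $\Omega_j$ in $Z_j$ such that forward orbits starting in $N^+$ and backward orbits starting in $N^-$ stay within $r$ of $Z_{j-1} \cup \Omega_j$.

Given $x \in Y \cap W_j$, take $n \ge 0$ with $f^n x \in N^+$ and $f^{-n}x \in N^-$. Every $x' \in W_j$ close enough to $x$ satisfies the same two conditions, and also $d(f^i x,f^i x') \le r$ for $|i| \le n$. The whole orbit of $x'$ then stays within $r$ of $Y$, so $x' \in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:criterion}]
Let $\tau$ be an injective endomorphism. It is enough to prove that some power of $\tau$ is onto, so by Lemma \ref{lem:permute} we may assume that $\tau(\Omega_j) = \Omega_j$ for all $j$. Since $\tau(\alpha(x)) = \alpha(\tau x)$ and $\tau$ is injective, it follows that $\tau(W_j) \subseteq W_j$. The sets $\Omega_j$ and $W_j$ partition $X$, and therefore
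\[ \tau^n(X) \cap W_j = \tau^n(W_j) \qquad \text{for all } n \ge 0. \]

We show by induction on $j$ that $\tau(Z_j) = Z_j$, the case $j = 0$ being trivial. Assume it for $j-1$. Each $\tau^n(X)$ contains $Z_{j-1} \cup \Omega_j$ and is isolated by Lemma \ref{lem:isolated}. By Lemma \ref{lem:clopen} the sets $\tau^n(W_j)$ form a decreasing sequence in the finite algebra $\mathcal{B}_j$. Hence $\tau^{n+1}(W_j) = \tau^n(W_j)$ for some $n$. As $\tau^n$ is injective, $\tau(W_j) = W_j$, and this completes the induction.
\end{proof}

\subsection{Locally connected unstable sets} Two nearby points of $W_j$ differ by a small displacement along an unstable set, which local connectedness takes care of, and one along a stable set. The stable direction may be totally disconnected. To deal with it we follow two parallel continua towards $\Omega_j$. Their points take longer and longer to escape, and meanwhile the stable displacement between them shrinks to zero.

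\begin{proof}[Proof of Theorem \ref{teo:finite}.(a)]
The second sentence of the statement is part of Lemma \ref{lem:lc}. Fix $j$ and write $\Omega = \Omega_j$ and $W = W_j$. For $\rho > 0$ consider the compact set
\[ P_{\rho} := \{x : d(f^{-n}x,\Omega) \le \rho \text{ for all } n \ge 0\}. \]
Choose $0 < r \le c$ such that every orbit that stays within $r$ of $\Omega$ lies in $\Omega$. Then $P_r \setminus \Omega \subseteq W$. With $\delta(\cdot)$ as in (S3) and $\eta(\cdot)$ as in Lemma \ref{lem:lc}, set
\[ \varepsilon := r/4, \qquad \varepsilon_1 := \min\{\varepsilon,\delta(\varepsilon)/2\}, \qquad \rho := \min\{\varepsilon,\delta(\eta(\varepsilon_1))\}. \]
Notice that $W^u_{\varepsilon}(x) \subseteq P_{r/2}$ whenever $x \in P_{\rho}$.

Fix $x \in P_{\rho} \setminus \Omega$. We are going to prove that all the points $x' \in P_{\rho}$ close enough to $x$ lie on the branch of $x$.
\smallskip

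{\it Step 1: the continuum $C := C_{\varepsilon_1}(x)$ meets $\Omega$.} Take $y \in \Omega$ with $d(x,y) \le \rho$. The point $[y,x]$ lies in $W^s_{\eta(\varepsilon_1)}(y) \cap W^u_{\eta(\varepsilon_1)}(x)$. Thus it belongs to $C$, and its whole orbit stays within $r$ of $\Omega$, so it also belongs to $\Omega$.

Let $C_0$ be the component of $x$ in $C \setminus \Omega$. By the boundary bumping theorem \cite[Chapter V]{Nad}, the closure of $C_0$ meets $\Omega$.
\smallskip

{\it Step 2: if $x' \in P_{\rho}$ and $d(x,x') \le \delta(\varepsilon)/2$, then $[x,x']$ lies on the branch of $x$.} For $z \in C$ we have $d(z,x') \le \delta(\varepsilon)$. So $\hat z := [z,x']$ is defined, depends continuously on $z$ and belongs to $W^s_{\varepsilon}(z) \cap P_{r/2}$. If $\hat z \in \Omega$, then the whole orbit of $z$ stays within $r$ of $\Omega$, and so $z \in \Omega$. Consequently both $C_0$ and $\hat C_0 := \{\hat z : z \in C_0\}$ are connected subsets of $W$.

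Choose $z_i \in C_0$ with $d(z_i,\Omega) \to 0$, and let $n_i \ge 0$ be the largest integer such that $u_i := f^{n_i}z_i$ belongs to $P_{r/2}$. It exists because $z_i \notin \Omega$, and $n_i \to \infty$ because $\Omega$ is invariant. By maximality $d(fu_i,\Omega) > r/2$. After passing to a subsequence, $u_i$ converges to a point $u \in P_{r/2} \setminus \Omega \subseteq W$. By (S2) the points $f^{n_i}\hat z_i \in W$ converge to $u$ as well.

Let $\chi$ be the characteristic function of a member of $\mathcal{B}_j$. It is continuous on $W$ and invariant, so
\[ \chi(x) = \chi(z_i) = \chi(u_i) \longrightarrow \chi(u), \qquad \chi(\hat x) = \chi(\hat z_i) = \chi(f^{n_i}\hat z_i) \longrightarrow \chi(u). \]
Hence $\chi(x) = \chi(\hat x)$, as required.
\smallskip

{\it Step 3: if $x' \in P_{\rho}$ is close enough to $x$, then $x'$ lies on the branch of $[x,x']$.} Let $\theta := \min\{\varepsilon,d(x,\Omega)/3\}$ and suppose that $d(x,x') \le \min\{\theta,\delta(\eta(\theta))\}$. Then $[x,x']$ belongs to the connected set $C_{\theta}(x')$. This set is contained in $P_{r/2}$ and lies within $2\theta$ of $x$, so it is a subset of $W$.
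\smallskip

To finish, consider the compact set $D := \{x \in P_{\rho} : d(fx,\Omega) \ge \rho\}$, which is disjoint from $\Omega$. Every orbit in $W$ meets $D$, namely at its last point in $P_{\rho}$. By Steps 2 and 3, the branches cut $D$ into disjoint, nonempty, relatively open sets. Therefore they are finite in number.
\end{proof}

\subsection{Attractors in ANRs} Here $\check{H}^*$ denotes \v{C}ech cohomology with rational coefficients. Recall that $\check{H}^0(U,A)$ is the space of locally constant functions $U \to \Q$ that vanish on $A$. The first half of the next proof adapts \cite[Section 6]{HRS}.

\begin{proposition} \label{prop:cohomology}
If $\check{H}^0(Z_j)$ and $\check{H}^1(Z_j)$ are finite dimensional, then $\mathcal{B}_j$ is finite.
\end{proposition}

\begin{proof}
Write $Z = Z_j$, $A = Z_{j-1}$, $\Omega = \Omega_j$ and $W = W_j$. An infinite Boolean algebra has infinitely many disjoint nonzero members, so it suffices to show that the invariant functions in $\check{H}^0(W)$ form a finite dimensional space. The open sets $U := Z \setminus A$ and $V := Z \setminus \Omega$ cover $Z$ and intersect in $W$. They give an exact Mayer--Vietoris sequence
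\[ \check{H}^0(U,\Omega) \oplus \check{H}^0(V,A) \longrightarrow \check{H}^0(W) \stackrel{\Delta}{\longrightarrow} \check{H}^1(Z,A \cup \Omega), \]
which commutes with $f^*$.

We first check that $\Delta$ is injective on invariant functions. Suppose that $\psi$ is invariant and $\psi = \psi_U + \psi_V$ on $W$, with $\psi_U \in \check{H}^0(U,\Omega)$ and $\psi_V \in \check{H}^0(V,A)$. Then $\psi_U \circ f - \psi_U$ and $\psi_V - \psi_V \circ f$ agree on $W$. Together they define a locally constant function on $Z$ that vanishes on $A \cup \Omega$. Now $Z$ has finitely many components. Each is invariant under a power of $f$, so it contains a limit point of an orbit, and hence it meets $A \cup \Omega$. The function is therefore zero, which means that $\psi_U$ and $\psi_V$ are invariant. Since $\psi_U$ vanishes near $\Omega$ and every backward orbit in $U$ approaches $\Omega$, we get $\psi_U = 0$. Similarly $\psi_V = 0$, and so $\psi = 0$.

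It remains to show that the classes in $\check{H}^1(Z,A \cup \Omega)$ fixed by $f^*$ form a finite dimensional space. Consider the exact sequence
\[ \check{H}^0(Z) \longrightarrow \check{H}^0(A \cup \Omega) \stackrel{\partial}{\longrightarrow} \check{H}^1(Z,A \cup \Omega) \longrightarrow \check{H}^1(Z). \]
The last term is finite dimensional, so we only need to look at fixed classes of the form $\partial \xi$. For these, $f^*\xi - \xi$ lies in the finite dimensional image of $\check{H}^0(Z)$. The kernel of $f^* - \mathrm{Id}$ on $\check{H}^0(A \cup \Omega)$ is finite dimensional too. Indeed, by (S4) a continuous invariant function is constant on each basic set and is determined by these constants. Thus the possible $\xi$ form a finite dimensional space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:finite}.(b)]
Regard $X$ as an attractor of a homeomorphism, still called $f$, of a locally compact ANR. Each $Z_j$ is then an attractor in the ANR, and such attractors have finite dimensional rational cohomology (see \cite{RS}). We recall the reason. Write $Z_j = \bigcap_n f^n(N)$ with $N$ compact and $f(N) \subseteq \interior N$. Since $\interior N$ is an ANR, the inclusion $f(N) \subseteq N$ factors up to homotopy through a finite complex, so it has finite rank in cohomology. All the inclusions $f^{n+1}(N) \subseteq f^n(N)$ have this same rank, and by the continuity of \v{C}ech cohomology it bounds the dimension of $\check{H}^*(Z_j)$. Now apply Proposition \ref{prop:cohomology}.
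\end{proof}

\section{Endomorphisms of toral extensions} \label{sec:toral}

Let $\Sigma$ be a subshift defined by a list of allowed pairs of consecutive symbols. We say that the toral extension \eqref{eq:skew} is \emph{split} if there is an orthogonal decomposition $\R^d = E^+ \oplus E^-$, preserved by every $A_s$, such that
\[ |vA_s| \ge 2|v| \quad \text{for } v \in E^+, \qquad |vA_s| \le |v|/2 \quad \text{for } v \in E^-. \]
A sequence of vectors $(v_n)_{n \in \Z}$ \emph{follows} $x \in \Sigma$ if $v_{n+1} = v_nA_{x_n}$ for all $n$. Such a sequence is bounded for $n \le 0$ exactly when $v_0 \in E^+$, and it is bounded for $n \ge 0$ exactly when $v_0 \in E^-$. In particular, if it is bounded then it is zero.

\begin{lemma} \label{lem:smale}
A split toral extension is a Smale system.
\end{lemma}

This is checked in the appendix.

\begin{proposition} \label{prop:affine}
Every endomorphism of a split toral extension has the form
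\[ \tau(x,t) = (\varphi(x), \, tB(x) + t_0(x)), \]
where $\varphi$ is an endomorphism of $\Sigma$, $t_0(x) \in \T^d$, and $B$ is a locally constant map from $\Sigma$ to the integer $d \times d$ matrices. Each $B(x)$ maps $E^+$ and $E^-$ into themselves, and
\begin{equation} \label{eq:intertwine}
A_{x_0} B(\sigma x) = B(x) A_{\varphi(x)_0}.
\end{equation}
\end{proposition}

\begin{proof}
The fibres $\{x\} \times \T^d$ are the connected components of the space. Hence $\tau(x,t) = (\varphi(x),\tau_x(t))$ for an endomorphism $\varphi$ of $\Sigma$. Let $\psi_x \colon \R^d \to \R^d$ be the lift of $t \mapsto \tau_x(t) - \tau_x(0)$ that fixes the origin. We can write
\[ \psi_x(v) = vB(x) + u_x(v), \]
where $B(x)$ is an integer matrix and $u_x$ is $\Z^d$--periodic and vanishes on $\Z^d$. If $x'$ is close to $x$, then the continuous function $\psi_{x'} - \psi_x$ takes values close to $\Z^d$ and vanishes at the origin, so it is uniformly small. It follows that $B$ is locally constant and, by compactness, that $u_x(v)$ is bounded uniformly in $x$ and $v$.

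Since $\tau$ commutes with $f$, the uniqueness of lifts gives
\[ \psi_{\sigma x}(vA_{x_0}) = \psi_x(v)A_{\varphi(x)_0}. \]
For $v \in \Z^d$ this is \eqref{eq:intertwine}, and by subtraction the same identity holds with $u$ in place of $\psi$. So if $(v_n)$ follows $x$, then both $(u_{\sigma^n x}(v_n))$ and $(v_nB(\sigma^n x))$ follow $\varphi(x)$. The first sequence is bounded, whence $u_x = 0$. The second is bounded in the past or in the future whenever $(v_n)$ is, whence $B(x)$ maps $E^{\pm}$ into $E^{\pm}$.
\end{proof}

\section{Encoding the correspondence problem} \label{sec:post}

Let $F$ be the free group on $q_1,\ldots,q_7$ and let $F^+$ be the monoid of positive words, including the empty word $1$. By a theorem of Sanov \cite{San}, the matrices
\[ T_0 = \begin{pmatrix} 1 & 2 \\ 0 & 1 \end{pmatrix}, \qquad T_1 = \begin{pmatrix} 1 & 0 \\ 2 & 1 \end{pmatrix} \]
generate a free group of rank two. We use them as the two letters of an instance $\PP$. Then $q_i \mapsto g_i$ and $q_i \mapsto h_i$ define homomorphisms $g,h \colon F \to \SL_2(\Z)$, and a solution of $\PP$ is the same as an element $y \in F^+ \setminus \{1\}$ with $g(y) = h(y)$. We also fix the injective homomorphism $\iota \colon F \to \SL_2(\Z)$ given by $\iota(q_i) = T_0^iT_1T_0^{-i}$.

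\subsection{The subshifts} \label{subsec:shifts} The alphabet of $\Sigma_1$ is $\{a,\ast,p_1,\ldots,p_7,b\}$, and the allowed pairs are
\[ aa, \quad a{\ast}, \quad {\ast}p_i, \quad {\ast}b, \quad p_ip_j, \quad p_ib, \quad bb. \]
The subshift $\Sigma_2$ has these symbols and pairs, the further symbols $\diamond$ and $q_i^{\pm 1}$, and the following further pairs:
\begin{itemize}
\item $a{\diamond}$, \ ${\diamond}p_i$, \ ${\diamond}b$ \ and \ ${\diamond}q_i^{\pm 1}$;
\item every reduced word of length two in the letters $q_i^{\pm 1}$;
\item $q_i^{-1}b$, \ and \ $q_i^{-1}p_j$ for $j \ne i$.
\end{itemize}
From now on $\Sigma$ stands for either subshift. Its basic sets are the fixed points $a^{\infty}$ and $b^{\infty}$, the full shift on the $p_i$ and, in $\Sigma_2$, the set of reduced sequences in the $q_i^{\pm 1}$. We call $\ast$ and $\diamond$ the \emph{entry symbols}. A sequence contains at most one of them, and only copies of $a$ can precede it.

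A \emph{connection} is a point $x \in \Sigma$ with $x_n = a$ for $n \ll 0$ and $x_n = b$ for $n \gg 0$. Its orbit is determined by its \emph{word}, the finite word $w$ such that $x$ reads $a^{\infty}wb^{\infty}$. Connections are wandering points. They are dense in $\Sigma$, because every symbol can be reached from $a$ and leads to $b$.

Label the symbols with elements of $F$ by setting $\pi(p_i) = q_i$ and $\pi(q_i^{\pm 1}) = q_i^{\pm 1}$, and $\pi(s) = 1$ for the remaining symbols. Extend $\pi$ multiplicatively to words. For $\gamma \in F$ let $\nu(\gamma)$ be the reduced word of $\gamma$, with its maximal positive suffix rewritten in the symbols $p_i$. The allowed pairs have been chosen so that:
\begin{itemize}
\item[(W1)] The words of the connections of $\Sigma_1$ are the words ${\ast}\nu(\gamma)$ with $\gamma \in F^+$.
\item[(W2)] Those of $\Sigma_2$ are the previous ones and the words ${\diamond}\nu(\gamma)$ with $\gamma \in F$. Thus in $\Sigma_2$ each element of $F^+$ labels exactly two orbits of connections, and every other element of $F$ labels exactly one.
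\end{itemize}

\subsection{The matrices} Define an injective homomorphism
\[ R \colon F \to \SL_6(\Z), \qquad R(\gamma) := g(\gamma) \oplus h(\gamma) \oplus \iota(\gamma), \]
and let $S \in \GL_6(\Z)$ be the involution that exchanges the first two summands of $\R^2 \oplus \R^2 \oplus \R^2$. Then
\begin{equation} \label{eq:commute}
R(\gamma)S = SR(\gamma) \quad \Longleftrightarrow \quad g(\gamma) = h(\gamma).
\end{equation}
Let $H = \left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)$, and let $Q$ be the $8 \times 8$ matrix that permutes the standard basis cyclically, $e_kQ = e_{k+1}$. To each symbol we attach an element of $\GL_8(\Z)$:
\[ M_a := S \oplus H, \qquad M_b := Q, \qquad M_s := R(\pi(s)) \oplus H \quad \text{for } s \ne a,b. \]
For a word $w = s_1 \cdots s_n$ we write $M_w = M_{s_1} \cdots M_{s_n}$.

For $s \ne a,b$ all the eigenvalues of $M_s$ are positive, because its four diagonal blocks have determinant $1$ and trace at least $2$. On the other hand, $-1$ is an eigenvalue of both $M_a$ and $M_b$, and only $M_b$ has finite order. Therefore:
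\begin{itemize}
\item[(M)] Neither $M_a$ nor $M_b$ is conjugate over $\R$ to the matrix of any other symbol.
\end{itemize}

Compute an integer $N$ such that $2^N \ge 2\|M_s^{\pm 1}\|$ for all $s$, and set
\[ A_s := H^N \otimes M_s \in \GL_{16}(\Z). \]
The matrix $H^N$ has orthonormal eigenvectors $u^{\pm}$ with eigenvalues $\lambda^{\pm 1}$, where $\lambda \ge 2^N$. On $E^{\pm} := u^{\pm} \otimes \R^8$ the matrix $A_s$ acts as $\lambda^{\pm 1}M_s$. The resulting toral extensions $X_1(\PP)$ of $\Sigma_1$ and $X_2(\PP)$ of $\Sigma_2$ are thus split, and by Lemma \ref{lem:smale} they are Smale systems.

\subsection{Regular endomorphisms} Let $\tau$ be an endomorphism of either extension, with $\varphi$ and $B$ as in Proposition \ref{prop:affine}. By \eqref{eq:intertwine} the locally constant function $|\det B|$ is shift invariant. It therefore takes the value $|\det B(a^{\infty})|$ on every connection and, by density, everywhere. We call $\tau$ \emph{regular} if this value is not zero. A regular endomorphism maps each fibre onto a fibre, so it is surjective exactly when $\varphi$ is.

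\begin{lemma} \label{lem:regular}
If $\tau$ is pre-injective or surjective, then it is regular.
\end{lemma}

\begin{proof}
Suppose that $\tau$ is not regular, and take $v \in \Z^{16} \setminus \{0\}$ with $vB(a^{\infty}) = 0$. Write $v = v^+ + v^-$ with $v^{\pm} \in E^{\pm}$. Since $B(a^{\infty})$ preserves the splitting, $v^+B(a^{\infty}) = 0$. Let $t \in \T^{16}$ be the common class of $v^+$ and $-v^-$. It is not zero, because neither $E^+$ nor $E^-$ contains a nonzero integer vector. The points $(a^{\infty},t)$ and $(a^{\infty},0)$ are homoclinic and have the same image, so $\tau$ is not pre-injective.

Now suppose that $\tau$ is surjective. Hyperbolic toral automorphisms are transitive, so $\{a^{\infty}\} \times \T^{16} = \omega(\tau \xi) = \tau(\omega(\xi))$ for some point $\xi$. The set $\omega(\xi)$ lies over a single basic set $\Lambda$ of $\Sigma$. By Lemma \ref{lem:permute} the surjective map $\varphi$ permutes the basic sets of $\Sigma$, and it sends $\Lambda$ to $\{a^{\infty}\}$. An infinite basic set can only be the image of an infinite one, so the infinite ones are permuted among themselves. Hence $\Lambda$ is $\{a^{\infty}\}$ or $\{b^{\infty}\}$. Thus $\tau$ maps a single fibre onto a fibre, and the corresponding matrix $B$ is nonsingular.
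\end{proof}

\begin{lemma} \label{lem:preinjective}
If $\tau$ is regular and $\varphi$ is injective on the set of connections, then $\tau$ is pre-injective.
\end{lemma}

\begin{proof}
First we show that $\varphi$ is pre-injective. By continuity there is $L$ such that $\varphi(x)_i$ depends only on $x_{[i-L,i+L]}$. Let $x,x' \in \Sigma$ agree outside $[-n,n]$ and have the same image. Take a connection $\bar x$ that agrees with $x$ on $[-n-2L-1,n+2L+1]$. Replacing $\bar x_{[-n,n]}$ by $x'_{[-n,n]}$ yields another connection with the same image as $\bar x$. The two must be equal, so $x = x'$.

Consequently two homoclinic points with the same image under $\tau$ lie in the same fibre, say over $x$. The difference of their $n$th iterates belongs to the kernel of $B(\sigma^n x)$ on $\T^{16}$. Since $B$ takes finitely many values, all nonsingular, these differences range over a finite set. They tend to zero, so one of them vanishes and the two points coincide.
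\end{proof}

The next result is the heart of the construction. It says that a regular endomorphism multiplies the labels of all the connections by one and the same element.

\begin{proposition} \label{prop:multiplier}
Let $\tau$ be regular. Then $\varphi$ fixes $a^{\infty}$ and $b^{\infty}$ and maps connections to connections. Moreover, there is $z \in F$ with $g(z) = h(z)$ such that
\[ \pi(w') = z \, \pi(w) \]
whenever $w$ is the word of a connection and $w'$ is the word of its image.
\end{proposition}

We shall call $z$ the \emph{multiplier} of $\tau$.

\begin{proof}
Let $\beta(x) \in \GL_8(\R)$ be the restriction of $B(x)$ to $E^+ \cong \R^8$. After cancelling $\lambda$, Equation \eqref{eq:intertwine} becomes
\begin{equation} \label{eq:beta}
M_{x_0} \beta(\sigma x) = \beta(x) M_{\varphi(x)_0}.
\end{equation}
The image of a fixed point $s^{\infty}$ is a fixed point $r^{\infty}$, and by \eqref{eq:beta} the matrices $M_s$ and $M_r$ are conjugate. By (M), $\varphi$ fixes $a^{\infty}$ and $b^{\infty}$, and so by continuity it maps connections to connections. In addition $\beta_a := \beta(a^{\infty})$ commutes with $M_a$, and $\beta_b := \beta(b^{\infty})$ commutes with $Q$.

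Let $x$ be a connection. Take $n$ so large that $\beta(\sigma^{-n}x) = \beta_a$, $\beta(\sigma^n x) = \beta_b$, and
\[ x_{[-n,n-1]} = a^i w b^j, \qquad \varphi(x)_{[-n,n-1]} = a^{i'} w' b^{j'}. \]
Iterating \eqref{eq:beta} along this window gives
\begin{equation} \label{eq:window}
M_a^i M_w \Gamma = \beta_a M_a^{i'} M_{w'}, \qquad \text{where } \Gamma := Q^{j-j'}\beta_b.
\end{equation}

{\it Claim.} $\Gamma = \kappa I$ for a real number $\kappa \ne 0$ that does not depend on $x$.

{\it Proof of claim.} Let $\mu = (1+\sqrt{5})/2$ and $v = \mu e_7 + e_8$. Then $vM_s = \mu^2 v$ for every symbol $s \ne b$. The eigenvalue $\mu^2$ of $M_a$ is simple, so $\beta_a$ also preserves the line $\R v$. By \eqref{eq:window}, $v\Gamma = \kappa v$ for some $\kappa \ne 0$. Since $\Gamma$ commutes with $Q$, it multiplies each $vQ^k$ by $\kappa$. These vectors span $\R^8$, because $v = e_7(\mu I + Q)$ and $\mu I + Q$ is invertible. Hence $\Gamma = \kappa I$. Finally, $\beta_b$ is $\kappa$ times a permutation matrix, so $\kappa$ is determined by $\beta_b$. This proves the claim.
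\smallskip

Equation \eqref{eq:window} now reads $\kappa^{-1}\beta_a = M_a^iM_wM_{w'}^{-1}M_a^{-i'}$. Put $z := \pi(w')\pi(w)^{-1}$. The right hand side is the direct sum of
\[ \beta_0 := S^i R(z)^{-1} S^{-i'} \]
and a power of $H$. Looking at the left hand side, we see that $\beta_0$ does not depend on $x$ and commutes with $S$. Thus $R(z)^{-1} = \beta_0S^{i'-i}$ commutes with $S$, and $g(z) = h(z)$ by \eqref{eq:commute}. Furthermore $R(z)^{-1}$ is either $\beta_0$ or $\beta_0S$, and at most one of these two matrices preserves each summand of $\R^2 \oplus \R^2 \oplus \R^2$. So $R(z)$ does not depend on $x$, and neither does $z$ because $R$ is injective.
\end{proof}

\subsection{Lifting substitutions} In the opposite direction we need a way to produce endomorphisms. Let $z \in F$ and $\ell \ge 1$. Suppose that to each allowed word $u$ of length $\ell$ that begins with an entry symbol we assign an allowed word $u'$, also beginning with an entry symbol, so that:
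\begin{itemize}
\item[(P1)] $u$ and $u'$ end with the same symbol and contain $b$ the same number of times;
\item[(P2)] $\pi(u') = z \, \pi(u)$;
\item[(P3)] the parity $\epsilon$ of $|u'| - |u|$ does not depend on $u$.
\end{itemize}
Define $\varphi \colon \Sigma \to \Sigma$ by $\varphi(a^{\infty}u\zeta) = a^{\infty}u'\zeta$, where the right-infinite tail $\zeta$ keeps its position, and by $\varphi(x) = x$ if $x$ has no entry symbol. Let $L$ bound the lengths of all the words $u$ and $u'$. Then $\varphi$ only alters symbols within distance $L$ of an entry symbol, and does so by a local rule, so it is an endomorphism of $\Sigma$. We call it a \emph{$z$--substitution}.

\begin{lemma} \label{lem:lift}
If $g(z) = h(z)$, then every $z$--substitution $\varphi$ lifts to an endomorphism $\tau(x,t) = (\varphi(x),tB(x))$ with $B(x) \in \GL_{16}(\Z)$.
\end{lemma}

\begin{proof}
It suffices to find a locally constant $\beta \colon \Sigma \to \GL_8(\Z)$ satisfying \eqref{eq:beta}, and to set $B = I \otimes \beta$. For $x \ne a^{\infty}$ put
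\[ \beta(x) := M_{x_{[0,n]}} \, M_{\varphi(x)_{[0,n]}}^{-1} \qquad \text{for large } n. \]
This is well defined because $x$ and $\varphi(x)$ eventually agree, and it clearly satisfies \eqref{eq:beta}.

If $x_{-L} \ne a$, then $x$ and $\varphi(x)$ agree at all nonnegative positions and $\beta(x) = I$. If $x_{-L} = a$ and $x_L \ne a$, then $\beta(x)$ depends only on $x_{[-L,2L]}$. Finally, let $x_L = a$ and $x \ne a^{\infty}$. From position $0$ onwards $x$ and $\varphi(x)$ read $a^iu\zeta$ and $a^{i'}u'\zeta$, where $i + |u| = i' + |u'|$. In the formula for $\beta(x)$ the powers of $Q$ cancel by (P1), and then so do those of $H$. Using (P2), (P3) and \eqref{eq:commute} we obtain
\[ \beta(x) = \bigl(S^iR(z)^{-1}S^{-i'}\bigr) \oplus I = \bigl(R(z)^{-1}S^{\epsilon}\bigr) \oplus I. \]
This matrix does not depend on $x$ and commutes with $M_a$. Taking it as the value of $\beta(a^{\infty})$ makes $\beta$ locally constant and \eqref{eq:beta} valid everywhere.
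\end{proof}

The lift is bijective on each fibre and preserves the zero section. Hence it is injective or surjective exactly when $\varphi$ is, and it fails to be pre-injective if $\varphi$ does.

\subsection{Proof of Theorem \ref{teo:post}} We begin with $X_1(\PP)$. Let $\tau$ be a pre-injective or surjective endomorphism. It is regular by Lemma \ref{lem:regular}, so it has a multiplier $z$. By (W1) the orbits of connections are in bijection with $F^+$, and $\varphi$ acts on them by $\gamma \mapsto z\gamma$. This map is injective and connections are not periodic, so $\varphi$ is injective on connections. By Lemma \ref{lem:preinjective}, $\tau$ is pre-injective. In particular $X_1(\PP)$ always has the Moore property.
\smallskip

$(1) \Rightarrow (3)$ Let $\tau$ be pre-injective. Taking $\gamma = 1$ above shows that $z \in F^+$. Since $g(z) = h(z)$ and $\PP$ has no solution, $z = 1$. The image of $\varphi$ then contains every connection. It is also compact, so $\varphi$ is onto and hence so is $\tau$.
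\smallskip

$(3) \Rightarrow (2)$ Injective maps are pre-injective.
\smallskip

$(2) \Rightarrow (1)$ Let $y$ be a solution. The rule ${\ast}s \mapsto {\ast}\nu(y)s$, for $s \in \{p_1,\ldots,p_7,b\}$, defines a $y$--substitution of $\Sigma_1$. It is injective, and it misses the connections with word $\ast$. Its lift shows that $X_1(\PP)$ is not surjunctive.
\smallskip

$(1) \Rightarrow (4)$ Let $\tau$ be a surjective endomorphism of $X_2(\PP)$. It is regular; let $z$ be its multiplier. The surjective map $\varphi$ permutes the basic sets of $\Sigma_2$ and fixes $a^{\infty}$ and $b^{\infty}$. So if $\varphi(x)$ is a connection, then $\alpha(x) = \{a^{\infty}\}$ and $\omega(x) = \{b^{\infty}\}$, which means that $x$ is a connection too. Therefore, for each $\gamma \in F$, $\varphi$ maps the set of orbits of connections labelled $\gamma$ \emph{onto} the set of those labelled $z\gamma$.

Take $\gamma = z^{-1}$. Two orbits are labelled $1$, so at least two are labelled $z^{-1}$, and $z^{-1} \in F^+$ by (W2). Since $g(z^{-1}) = h(z^{-1})$ and $\PP$ has no solution, $z = 1$. Thus $\varphi$ maps the finite set of orbits with any given label onto itself. It follows that $\varphi$ is injective on connections, and $\tau$ is pre-injective by Lemma \ref{lem:preinjective}.
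\smallskip

$(4) \Rightarrow (1)$ Let $y$ be a solution and $z := y^{-1}$. Consider the following map on the words of the connections of $\Sigma_2$:
\begin{equation} \label{eq:delete}
{\diamond}\nu(\gamma) \longmapsto {\diamond}\nu(z\gamma), \qquad
{\ast}\nu(\gamma) \longmapsto \begin{cases} {\ast}\nu(z\gamma) & \text{if } z\gamma \in F^+, \\ {\diamond}\nu(z\gamma) & \text{otherwise.} \end{cases}
\end{equation}
Write $y = y_1y_2$, where $y_1$ is the longest common prefix of $y$ and the reduced word of $\gamma$. Then $\nu(z\gamma)$ is obtained from $\nu(\gamma)$ by replacing its first $|y_1|$ symbols with $y_2^{-1}$, and $\ast$ is changed into $\diamond$ exactly when $y_2 \ne 1$. The length changes by $|y_2| - |y_1|$, which has the parity of $|y|$. This procedure reads and alters only the entry symbol and the $|y|$ symbols after it. Since every allowed word occurs in a connection, \eqref{eq:delete} is induced by a $z$--substitution $\varphi$ with $\ell = |y| + 2$.

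The map \eqref{eq:delete} is onto: ${\diamond}\nu(\gamma)$ comes from ${\diamond}\nu(y\gamma)$, and ${\ast}\nu(\gamma)$ comes from ${\ast}\nu(y\gamma)$. Hence $\varphi$ is surjective. On the other hand, the connections $a^{\infty}{\ast}\,b^{\infty}$ and $a^{\infty}{\diamond}\,b^{\infty}$, with the entry symbol in the same position, are homoclinic and have the same image. By Lemma \ref{lem:lift}, $X_2(\PP)$ has a surjective endomorphism that is not pre-injective. \qed

\appendix

\section{}

Here we prove Lemmas \ref{lem:lc} and \ref{lem:smale}.

\subsection{Proof of Lemma \ref{lem:lc}} Suppose that $X$ is locally connected. Given $x$ and $\varepsilon$, let $V$ be a connected neighbourhood of $x$ of diameter at most $\delta(\varepsilon)$. The set $\{[z,x] : z \in V\}$ is a connected subset of $W^u_{\varepsilon}(x)$. It contains $V \cap W^u_{c/2}(x)$, since $[z,x] = z$ for the points of that set. Hence $C_{\varepsilon}(x)$ contains $W^u_{\eta}(x)$ for small $\eta$.

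Now assume that the unstable sets are locally connected but the second assertion fails for some $\varepsilon$. Then there are points $x_k$ and $y_k \in W^u_{1/k}(x_k) \setminus C_{\varepsilon}(x_k)$, and we may assume that both sequences converge to a point $x$. Let $C := C_{\delta(\varepsilon)/2}(x)$, which contains $W^u_{\eta}(x)$ for some $\eta > 0$. For large $k$, (S3) shows that $[x_k,x]$ and $[y_k,x]$ belong to $C$, and that $\{[z,x_k] : z \in C\}$ is a connected subset of $W^u_{\varepsilon}(x_k)$. By the uniqueness in (S3), this set contains $[[x_k,x],x_k] = x_k$ and $[[y_k,x],x_k] = y_k$. So $y_k \in C_{\varepsilon}(x_k)$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:smale}} Give $\Sigma$ the metric $2^{-\min\{|n| : x_n \ne x'_n\}}$, the torus its flat metric, and the product the maximum of the two. Choose $c>0$ with $c\,(1 + \max_s \|A_s\|) < 1$. Two orbits that stay within distance $c$ lie over the same $x \in \Sigma$, and their differences lift to vectors $v_n$ with $|v_n| \le c$. Each $v_{n+1} - v_nA_{x_n}$ is an integer vector of norm less than $1$, so it vanishes. Thus $(v_n)$ is bounded and follows $x$, and it must be zero. This proves expansiveness.

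Let $(x^{(n)},t_n)$ be a $\delta$--pseudo-orbit, where $\delta < 2^{-k}$ for some $k \ge 1$. Setting $x_n := x^{(n)}_0$ defines a point $x \in \Sigma$ such that $\sigma^n x$ and $x^{(n)}$ agree on $[-k,k]$. Choose $r_n \in \R^d$ with $|r_n| \le \delta$ and $t_{n+1} = t_nA_{x_n} + r_n$ in $\T^d$, and decompose $r_n = r_n^+ + r_n^-$ along $E^+ \oplus E^-$. The two series in
\[ v_n := \sum_{i \ge n} r_i^+ (A_{x_n} \cdots A_{x_i})^{-1} - \sum_{i < n} r_i^- A_{x_{i+1}} \cdots A_{x_{n-1}} \]
converge geometrically, with $|v_n| \le 3\delta$, and $v_{n+1} = v_nA_{x_n} - r_n$. Therefore $(\sigma^n x, t_n + v_n)$ is an orbit, and it stays within $3 \cdot 2^{-k}$ of the pseudo-orbit. \qed

\end{document}
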